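\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{$\Sigma^1_2$ and $\Pi^1_1$ Hamel bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the existence of a $\Sigma^1_2$ Hamel basis implies the existence of a $\Pi^1_1$ Hamel basis, settling a question of Fischer, Khomskii, Li and Millhouse at the first projective level. The coanalytic basis can be given any Hausdorff dimension and made to contain a perfect set, which answers questions of Wang. The same holds for transcendence bases.
\end{abstract}
\maketitle

Fischer, Khomskii, Li and Millhouse ask in \cite[Question 40]{fklm} whether a $\boldsymbol\Sigma^1_{n+1}$ Hamel basis yields a $\boldsymbol\Pi^1_n$ Hamel basis, assuming a weak form of uniformization. For $n=1$ that assumption is a theorem of ZFC, but they note that no reduction of this kind is known for Hamel bases. The corresponding implication was proved for mad families by T\"ornquist \cite{tornquist}, and later for maximal independent families \cite{bfk} and towers \cite{fs}, among others. No Hamel basis is analytic. Miller \cite{miller} found a $\Pi^1_1$ one in $L$, and Schilhan \cite{schilhan} found $\Delta^1_2$ ones in models with non-constructible reals.

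Lutz, Qi and Yu \cite{lqy} showed that there are Hamel bases of every Hausdorff dimension. Assuming $V=L$, Wang \cite{wang} obtained coanalytic Hamel and transcendence bases of every dimension. Wang asks whether these can be made to contain perfect sets, and whether in ZFC one coanalytic Hamel basis yields coanalytic Hamel bases of every dimension \cite[\S7, in particular Question 7.6]{wang}. The latter is observed there to hold when the given basis has no perfect subset.

Theorem~\ref{main} answers both of these questions, as well as the case $n=1$ of the question in \cite{fklm}. For $n\geq2$ we have only a partial answer, Theorem~\ref{higher}. Throughout, \emph{basis} has one fixed meaning among the following: Hamel basis of $\R^d$ over $\Q$, transcendence basis of $\R$ over $\Q$ (with $d=1$), or transcendence basis of $\mathbb C=\R^2$ over $\Q$ (with $d=2$). Accordingly, $\cl(X)$ is the $\Q$-span of $X$ or the set of points algebraic over $\Q(X)$. We write $\dim$ for Hausdorff dimension.

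\begin{theorem}\label{main}
Suppose that there is a $\Sigma^1_2(a)$ basis. Then there is a $\Pi^1_1(a)$ basis. Moreover, for every $\alpha\in[0,d]$ there is a $\Pi^1_1(a,\alpha)$ basis of Hausdorff dimension $\alpha$ which contains a perfect set.
\end{theorem}

The proof uses the device from \cite{tornquist} of writing a unique witness into two members of the new family. Coding into digits goes back to \cite{miller}. Claim~\ref{digits} is a variant of the Cantor set constructions in \cite{wang}, where the dimension is also bounded from below by avoiding all coded sets of smaller dimension. Those constructions proceed by transfinite recursion in $L$. Here we have to alter a given basis, and the point is to find everything that we add to its members inside the closure of a part of that basis with a large complement.

\begin{proof}
The first assertion follows from the case $\alpha=0$ of the second. Replacing $a$ by $(a,\alpha)$, we assume that $\alpha$ is recursive in $a$.

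We use the following standard facts (see \cite[4D, 4E]{mosch} and \cite[Chapter 25]{jech}). The classes $\Pi^1_1(a)$ and $\Sigma^1_2(a)$ have the uniformization property. Hence every $\Sigma^1_2(a)$ set is the domain of a function with $\Pi^1_1(a)$ graph, and has a $\Delta^1_2(a)$ member if it is non-empty. Parameters that are $\Delta^1_2(a)$ can be eliminated from $\Sigma^1_2(a)$ definitions. The class $\Pi^1_1(a)$ is closed under the quantifier $(\exists w\in\Delta^1_1(z))$. Finally, by the Mansfield--Solovay theorem, a $\Sigma^1_2(a)$ set that is not contained in $L[a]$ has a perfect subset.

Bases will be altered as follows.
\begin{itemize}
\item[$(*)$] Let $B$ be a basis and $B_0\subseteq B$. For each $b\in B\setminus B_0$, let $b'\in b+\cl(B_0)$. Then the points $b'$ are distinct and lie outside $B_0$, and together with $B_0$ they form a basis.
\end{itemize}
Indeed, closures are additive groups, so $\cl(B_0\cup X)=\cl(B_0\cup\{b':b\in X\})$ for all $X\subseteq B\setminus B_0$. Thus the points $b'$ are independent over $B_0$ and generate $\R^d$ over $B_0$.

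We first set up the coding. Fix a recursive bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$, put $\theta=\alpha/d$ and $S=\{2^j:j\in\omega\}$, and let
\begin{align*}
J_j&=\{n\in\omega:\max(j!,\,\theta\cdot(j+1)!)<n\leq(j+1)!\},\\
A_k&=\{2^{\langle k,i\rangle}:i\in\omega\}\cup\bigcup_{i\in\omega}(J_{\langle k,i\rangle}\setminus S).
\end{align*}
The $A_k$ are pairwise disjoint sets of positive integers. Let $E=\bigcup_kE_k$, where
$$
E_k=\Big\{m+\sum_{n\geq1,\ n\notin A_k}10^{-n}e_n\ :\ m\in\Z^d,\ e_n\in\{-9,\dots,9\}^d\Big\}.
$$
The set $E$ is $\Sigma^1_1(a)$. Identify $\R$ with the first coordinate axis of $\R^d$, and for $u\in2^\omega$ put
$$
y(u)=\sum_{k,i\in\omega}5u(i)\,10^{-2^{\langle k,i\rangle}}.
$$
The map $y$ is a recursive injection. Its range $Y$ is covered by $2n$ intervals of length $10^{-n}$ for each $n\geq 1$, so it has upper box dimension $0$. The product inequality \cite[Chapter 7]{falconer} gives $\dim(X\times Y)\leq\dim X$, and therefore
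\begin{equation}\label{sum}
\dim(X\pm Y)\leq\dim X\qquad\text{for all }X\subseteq\R^d.
\end{equation}
Call a subset of $\R^d$ \emph{small} if it is empty or has dimension less than $\alpha$.

\begin{claim}\label{digits}
\begin{enumerate}
\item[(i)] $\dim E\leq\alpha$.
\item[(ii)] If $x\in E$ and $u\in2^\omega$, then $u\in\Delta^1_1(x+y(u))$.
\item[(iii)] Given points $b_k\in\R^d$ and small sets $H_k$ for $k\in\omega$, there is $s\notin\bigcup_kH_k$ such that $b_k+s\in E$ for all $k$.
\end{enumerate}
\end{claim}

For (i), fix $k$ and $m$ in the definition of $E_k$. Let $j=\langle k,i\rangle$, $M=(j+1)!$ and $\ell=\lfloor\max(j!,\theta M)\rfloor$. The sum of the terms with $n\leq\ell$ takes at most $(2\cdot10^\ell)^d$ values. Terms with $\ell<n\leq M$ occur only for $n\in S$, so their sum takes at most $19^{d(1+\log_2M)}$ values. As $i\to\infty$ we have $\ell/M\to\theta$, and so this part of $E_k$ is covered by $10^{(\alpha+o(1))M}$ cubes of side $2\cdot10^{-M}$. Thus $E$ is a countable union of sets of dimension at most $\alpha$.

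For (ii), suppose that $x\in E_k$, and let $n=2^{\langle k,i\rangle}$. Modulo $1$, the first coordinate of $10^{n-1}(x+y(u))$ differs from $u(i)/2$ by at most
$$
(9+5)\sum_{l\geq2}10^{-l}=\frac{14}{90}<\frac14.
$$
So, given $k$, we can compute $u$ from $x+y(u)$.

For (iii), write $-b_k=m_k+\sum_{n\geq1}10^{-n}c_{k,n}$ with $m_k\in\Z^d$ and $c_{k,n}\in\{0,\dots,9\}^d$. Let $s=\sum_{n\geq1}10^{-n}s_n$, where $s_n=c_{k,n}$ for $n\in A_k$, and where the remaining $s_n$ are chosen independently and uniformly from $\{0,\dots,9\}^d$. Every outcome satisfies $b_k+s\in E_k$ for all $k$. If $\alpha=0$ there is nothing more to prove, so assume $\alpha>0$.

At least $\theta n-o(n)$ of the positions $1,\dots,n$ lie in no $A_k$. For $\theta=1$ this holds because all $J_j$ are empty. For $\theta<1$, let $J_j$ be the last block that meets $[1,n]$. It has at most $(1-\theta)n+1$ elements in $[1,n]$. The earlier blocks lie in $[1,j!]$, and $j!=o(n)$ because $n>\theta\cdot(j+1)!$. The set $S$ accounts for $o(n)$ further positions.

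It follows that $s$ falls in a given cube of side $10^{-n}$ with probability at most $3^d\,10^{-\alpha n+o(n)}$. By the mass distribution principle, $s$ almost surely misses any given set of dimension less than $\alpha$. This proves Claim~\ref{digits}.

\medskip
Next we prepare the basis. An \emph{embedding} is a continuous injection with domain $2^\omega$. We call it $\Delta^1_2(a)$ if it is a $\Delta^1_2(a)$ point of the relevant space of continuous functions. We write $N_\sigma$ for the basic clopen set given by $\sigma\in2^{<\omega}$, and $\bar0$ for the zero sequence.

\begin{claim}\label{prep}
There are a $\Sigma^1_2(a)$ basis $B$, $\Delta^1_2(a)$ embeddings $h:2^\omega\to B$ and $g:2^\omega\to2^\omega$, and a $\Delta^1_1$ set $P\subseteq(B\cap Y)\setminus\ran h$ such that, with
$$
Q_n=h[N_{0^n1}]\qquad\text{and}\qquad V_n=\cl\Big(B\setminus\bigcup_{m\geq n}Q_m\Big),
$$
some $V_n$ contains $y(\bar0\oplus g(w))$ for all $w\in2^\omega$. If all reals are in $L[a]$, then $P$ is a non-empty perfect set.
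\end{claim}

Note that for any such $B$ and $h$, the $V_n$ form an increasing sequence of $\Sigma^1_2(a)$ groups. Their union is $\R^d$, since a finite subset of $B$ meets only finitely many $Q_m$.

Suppose first that some $u\in2^\omega$ is not in $L[a]$. Every $\Sigma^1_2(a)$ set $X\not\subseteq L[a]$ contains the range of a $\Delta^1_2(a)$ embedding. To see this, write $X$ as the domain of a function with $\Pi^1_1(a)$ graph. The graph is not contained in $L[a]$, so it has a perfect subset. The embeddings into the graph therefore form a non-empty $\Pi^1_1(a)$ set. Take a $\Delta^1_2(a)$ member of this set and compose it with the projection to $X$.

Now let $B$ be the given basis. Since $\R^d\cap L[a]$ is closed under $\cl$, we have $B\not\subseteq L[a]$, and this gives $h$. Choose $n$ with $y(\bar0\oplus u)\in V_n$. The $\Sigma^1_2(a)$ set $\{v:y(\bar0\oplus v)\in V_n\}$ contains $u$, and this gives $g$. Let $P=\emptyset$.

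Suppose instead that all reals are in $L[a]$. A non-zero rational polynomial $p$ cannot vanish on a product of infinite sets. So the set
$$
\{(u_1,\dots,u_m):p(y(\bar0\oplus u_1),\dots,y(\bar0\oplus u_m))\neq0\}
$$
is dense in $(2^\omega)^m$, and it is $\Sigma^0_1$ uniformly in $p$. The usual fusion proof of Mycielski's theorem then gives a recursive embedding $e:2^\omega\to2^\omega$ such that the range $K$ of $f(w)=y(\bar0\oplus e(w))$ is algebraically independent. Let $\prec$ be a $\Sigma^1_2(a)$-good wellordering of $\R^d$, and put
$$
B=K\cup\{x:x\notin\cl(K\cup\{x':x'\prec x\})\}.
$$
This is a basis. It is $\Sigma^1_2(a)$, because the condition on $x$ is $\Pi^1_1$ in $x$ and an enumeration of its predecessors. Take $h(w)=f(0^\frown w)$, $g(w)=e(1^\frown w)$ and $P=f[N_1]$. Then $y(\bar0\oplus g(w))\in P\subseteq V_0$ for all $w$. This proves Claim~\ref{prep}.

\medskip
Fix $B,h,g,P$ as in Claim~\ref{prep}. Identify $2^\omega$ recursively with the power set of $2^{<\omega}\times\omega$, and define an arithmetical map $(\tau,w)\mapsto g_\tau(w)\in2^\omega$ by
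$$
g_\tau(w)(i)=1\iff(\exists l)\ (w{\restriction}l,i)\in\tau.
$$
Then $g=g_t$ for the $\Delta^1_2(a)$ real $t=\{(\sigma,i):(\forall w\in N_\sigma)\ g(w)(i)=1\}$. Put
$$
\eta(w)=y(t\oplus g(w))=y(t\oplus\bar0)+y(\bar0\oplus g(w)).
$$
Since $g_t$ is injective, $w$ is an arithmetical singleton relative to $t\oplus g(w)$. So Claim~\ref{digits}(ii) gives
\begin{equation}\label{decode}
w\in\Delta^1_1(x+\eta(w))\qquad\text{for all }x\in E\text{ and }w\in2^\omega.
\end{equation}

\begin{claim}\label{large}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] $\ran\eta\subseteq V_n$.
\item[(ii)] For all $b,b'\in\R^d$ and every small set $G$, there is $s\in V_n$ such that $b+s\in E\setminus G$ and $b'+s\in E$.
\end{enumerate}
\end{claim}

Both properties pass from $n$ to $n+1$. Part (i) follows from Claim~\ref{prep}, because the single point $y(t\oplus\bar0)$ lies in some $V_n$. If (ii) fails for every $n$, choose for each $n$ a counterexample $(b_{2n},b_{2n+1},G^n)$. By Claim~\ref{digits}(iii) there is $s\notin\bigcup_n(G^n-b_{2n})$ with $b_k+s\in E$ for all $k$. This $s$ lies in some $V_n$, which contradicts the choice of the $n$th counterexample. This proves Claim~\ref{large}.

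\medskip
We can now build the new basis. Fix $n$ as in Claim~\ref{large}, and let $C=B\setminus Q_n$. Then $P\subseteq C$ and $V_n\subseteq\cl(C)$. From $h$ and a $\Delta^1_1$ bijection of $\R^d$ with $N_{0^n1}$ we get a bijection $q:\R^d\to Q_n$ with $\Sigma^1_2(a)$ graph.

Through another $\Delta^1_1$ bijection, let each $x\in\R^d$ code a rational number $\beta$ and a sequence $(I_j)_{j\in\omega}$ of rational cubes. If $0<\beta<\alpha$ and $\sum_j\operatorname{diam}(I_j)^\beta<\infty$, let $G_x$ be the set of points that lie in $I_j$ for infinitely many $j$. Otherwise let $G_x=\emptyset$. Each $G_x$ is small, every small set is contained in some $G_x$, and the relation $z\in G_x$ is $\Delta^1_1(a)$.

Apply Claim~\ref{large}(ii) to $q(x)$, $x+q(x)$ and $G_x$. By uniformization we obtain a function $r:\R^d\to\R^d$ with $\Sigma^1_2(a)$ graph such that, for all $x$,
\begin{equation}\label{choice}
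r(x)\in q(x)+V_n,\qquad r(x)\in E\setminus G_x,\qquad x+r(x)\in E.
\end{equation}

A point $x$ lies outside $B$ if and only if it is in the closure of a finite subset of $B\setminus\{x\}$. Hence $B$ is $\Delta^1_2(a)$, and so is $C\setminus P$. Let $\chi$ be the characteristic function of $C\setminus P$. The set
$$
\{(x,r(x),\chi(x),t):x\in\R^d\}
$$
is $\Sigma^1_2(a)$, so it is the domain of a function with $\Pi^1_1(a)$ graph. Transfer this graph to $2^\omega$ by a $\Delta^1_1$ bijection. The result is a $\Pi^1_1(a)$ set $F\subseteq2^\omega$, together with a $\Delta^1_1$ map $w\mapsto(x_w,r_w,\chi_w,t_w)$ defined on all of $2^\omega$. For each $x\in\R^d$ there is exactly one $w\in F$ with $x_w=x$, and for this $w$ we have $r_w=r(x)$, $\chi_w=\chi(x)$ and $t_w=t$. Denote it by $w(x)$, and define
\begin{align*}
z_0(x)&=r(x)+\eta(w(x)),\\
z_1(x)&=x+r(x)+\eta(w(x)),\\
B^*&=P\cup\{z_0(x):x\in\R^d\}\cup\{z_1(x):x\in C\setminus P\}.
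\end{align*}

The set $B^*$ is a basis. Indeed, $B=C\cup\{q(x):x\in\R^d\}$, and $z_0(x)\in q(x)+\cl(C)$ by \eqref{choice} and Claim~\ref{large}(i). By $(*)$, the set $C\cup\ran z_0$ is a basis and the union is disjoint. Now apply $(*)$ to this basis, with $B_0=P\cup\ran z_0$, replacing each $x\in C\setminus P$ by $x+z_0(x)=z_1(x)$. The result is $B^*$.

To compute the complexity of $B^*$, let $\zeta(w)=r_w+y(t_w\oplus g_{t_w}(w))$. This is a $\Delta^1_1$ function on $2^\omega$, and $\zeta(w(x))=z_0(x)$. By \eqref{decode} and \eqref{choice}, the real $w(x)$ is both $\Delta^1_1(z_0(x))$ and $\Delta^1_1(z_1(x))$. Consequently $z\in B^*$ if and only if either $z\in P$ or
$$
(\exists w\in\Delta^1_1(z))\ \Big(w\in F\wedge\big(z=\zeta(w)\vee(\chi_w=1\wedge z=x_w+\zeta(w))\big)\Big).
$$
So $B^*$ is $\Pi^1_1(a)$.

Since $B^*\subseteq Y\cup(E+Y)$, Claim~\ref{digits}(i) and \eqref{sum} give $\dim B^*\leq\alpha$. If $\dim B^*<\alpha$, then $B^*-Y$ is small by \eqref{sum}, so it is contained in some $G_x$. But $r(x)=z_0(x)-\eta(w(x))$ belongs to $B^*-Y$, contrary to \eqref{choice}. Hence $\dim B^*=\alpha$.

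Finally, if all reals are in $L[a]$, then $B^*$ contains the perfect set $P$. Otherwise $B^*\not\subseteq L[a]$, and $B^*$ has a perfect subset by the Mansfield--Solovay theorem.
\end{proof}

At higher levels, the hypothesis in \cite[Question 40]{fklm} is \emph{$\boldsymbol\Pi^1_n$ functional projection}: every $\boldsymbol\Sigma^1_{n+1}$ set is the domain of an $\omega^\omega$-valued function with $\boldsymbol\Pi^1_n$ graph. It suffices whenever the given basis has a perfect subset.

\begin{theorem}\label{higher}
Let $n\geq1$ and assume $\boldsymbol\Pi^1_n$ functional projection. If some $\boldsymbol\Sigma^1_{n+1}$ basis contains a perfect set, then there is a $\boldsymbol\Pi^1_n$ basis.
\end{theorem}

\begin{proof}
Let $B$ be such a basis and let $P\subseteq B$ be a Cantor set. Write $\|\cdot\|$ for the distance to the nearest integer. We choose Cantor sets $P_\sigma$ for $\sigma\in3^{<\omega}$, with $P_\emptyset=P$, and vectors $\lambda_l\in\R^d$. We require that for $|\sigma|=l$ and $j<3$, the set $P_{\sigma^\frown j}$ is a subset of $P_\sigma$ of diameter at most $2^{-l}$, and that
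$$
\|\lambda_l\cdot p-j/3\|<1/20\qquad\text{for all }p\in P_{\sigma^\frown j}.
$$
At stage $l$, pick distinct points $p_{\sigma,j}\in P_\sigma$ for $|\sigma|=l$ and $j<3$. They are linearly independent over $\Q$, so Kronecker's theorem gives a $\lambda_l$ that satisfies the inequalities at these points. Let $P_{\sigma^\frown j}$ be a sufficiently small relatively clopen neighbourhood of $p_{\sigma,j}$ in $P_\sigma$.

Given $b\in\R^d$ and $v\in2^\omega$, let $j_l$ be the least $j<3$ with
$$
\|\lambda_l\cdot b+j/3-v(l)/2\|\leq1/6,
$$
and let $p(b,v)$ be the unique point of $\bigcap_lP_{(j_0,\dots,j_l)}$. The function $p$ is Borel. As $1/6+1/20<1/4$, we have $v(l)=0$ if and only if $\|\lambda_l\cdot(b+p(b,v))\|<1/4$. Thus $b+p(b,v)$ determines $v$.

Fix a Borel injection $\iota:\R^d\times\omega^\omega\to2^\omega$. Then $\varphi(b,w)=b+p(b,\iota(b,w))$ is a Borel injection. Let $F$ be the $\boldsymbol\Pi^1_n$ graph of a function with domain $B\setminus P$. By $(*)$, the set $P\cup\varphi[F]$ is a basis. It is $\boldsymbol\Pi^1_n$, because $\varphi$ has Borel range and Borel inverse by the Lusin--Souslin theorem.
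\end{proof}

\begin{remark}
When all reals are in $L[a]$, the proof of Theorem~\ref{main} supplies its own $\Sigma^1_2(a)$ basis. It therefore gives another proof that $V=L$ implies the existence of coanalytic Hamel and transcendence bases of each dimension \cite{miller,wang}, now with perfect subsets.
\end{remark}

\begin{remark}
In $L[U]$ there is a $\Sigma^1_3$-good wellordering of the reals, so the set $K$ from the proof of Claim~\ref{prep} extends to a $\Sigma^1_3$ basis. By \cite{fklm}, $\boldsymbol\Pi^1_2$ functional projection holds in that model. Theorem~\ref{higher} thus gives $\boldsymbol\Pi^1_2$ Hamel and transcendence bases in $L[U]$. We do not know whether the perfect set can be omitted from the hypothesis of Theorem~\ref{higher} when $n\geq2$.
\end{remark}

\end{document}
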